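\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\def\Z{\mathbb Z}

\title{Odd Holes in Signed Graphs, Hole Spaces, and Even-Signability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one can decide in polynomial time whether a signed graph (a graph with a $\Z_2$-labelling of its edges) has a hole of odd weight. No assumption is made on the signing. For the constant signing $1$, this is a theorem of Chudnovsky, Scott, Seymour, and Spirkl. As a consequence, we obtain a polynomial-time recognition algorithm for the even-signable graphs introduced by Conforti, Cornu\'ejols, Kapoor, and Vu\v{s}kovi\'c, that is, for the graphs with no pyramid and no odd wheel. We also show that the subspace of the cycle space spanned by the holes can be computed in polynomial time. Finally, we complete the recognition of the four classes of graphs obtained by prescribing one parity for all triangles and one parity for all holes.
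\end{abstract}

\maketitle

\section{Introduction}
In 1999, Conforti, Cornu\'ejols, Kapoor, and Vu\v{s}kovi\'c~\cite{CCKV} extended the problem of detecting a hole of a given parity to signed graphs, in which every edge is declared to be odd or even.\footnote{See Section~\ref{sec:signings} for definitions. The words \emph{odd} and \emph{even}, applied to a path or a cycle, refer to the signing and not to the length.} With it came two classes of unsigned graphs. A graph is \emph{odd-signable} if it has a signing in which all triangles and all holes are odd, and it is \emph{even-signable} if it has a signing in which all triangles are odd and all holes are even. These classes contain the graphs with no hole of even length and the graphs with no hole of odd length, respectively, and are basic tools in their study; see the survey~\cite{Vuskovic}. The algorithms of~\cite{CCKV} apply to cap-free graphs.

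For general graphs, Chudnovsky, Kawarabayashi, and Seymour~\cite{CKS} showed how to find an even chordless cycle in a signed graph, and hence how to recognize odd-signable graphs. The other parity has proved harder. Holes of odd length were first detected in polynomial time in 2020, by Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}. Their algorithm has since been sped up to $O(n^7)$~\cite{CLL} and extended to long and to shortest holes of odd length~\cite{CSSlong,CSSshort}. All these results concern the constant signing $1$. To our knowledge, the complexity of detecting odd holes in signed graphs has remained open, and so has that of recognizing even-signable graphs. Zaslavsky~\cite[Section~4, Question~5]{Zaslavsky} asks for a characterization of the signed graphs without odd holes. He points out that the usual way of removing signs, by subdividing edges, is not available here, because it destroys chords.

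In this paper we settle both complexity questions. Throughout, $n$ is the number of vertices of the input graph.

\begin{theorem}\label{thm:main}
One can decide in time $O(n^{15})$ whether a signed graph has an odd hole.
\end{theorem}

The parities of the chordless cycles determine a signing up to switching. A graph therefore has essentially one candidate for a signing with odd triangles and even holes, and Theorem~\ref{thm:main} allows us to test it.

\begin{theorem}\label{thm:even}
Even-signable graphs can be recognized in time $O(n^{15})$. In time $O(n^{16})$ one can find either a signing in which all triangles are odd and all holes are even, or an induced pyramid or odd wheel.
\end{theorem}

In contrast, it is NP-complete to detect a wheel~\cite{DTT}, or a hole of odd length through a given vertex~\cite{Bienstock}. Since Theorem~\ref{thm:main} places no restriction on the signs of triangles, it also yields all the linear information about the holes of a graph.

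\begin{theorem}\label{thm:space}
Given a graph $G$, one can compute in polynomial time a set of holes which is a basis of the subspace of $\Z_2^{E(G)}$ spanned by all holes of $G$.
\end{theorem}

There are four ways to prescribe one parity for triangles and one for holes. Two of them were described above, and one is trivial. The fourth, with even triangles and odd holes, defines the \emph{anti-triangle-signable} graphs of Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler~\cite{BGJKW}, who characterized those of independence number at most two. We treat this class by a short separate argument and arrive at the following.

\begin{theorem}\label{thm:four}
For all $a,b\in\Z_2$, one can decide in polynomial time whether a graph has a signing in which every triangle has parity $a$ and every hole has parity $b$.
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the plan of~\cite{CCLSV,CSSS}: we exclude some easily detected configurations, delete the vertices which have widely spread neighbours on a shortest odd hole, and then recover such a hole from shortest paths. The deletion procedure in Section~\ref{sec:algorithm} is that of~\cite{CSSS}. The structural results on which it rests need new proofs, for three reasons. First, a prism now forces an odd hole if its two triangles have different parities, and detecting prisms is NP-complete~\cite{MT}. We deal with this in Section~\ref{sec:configurations}. Second, holes of length five may be even, whereas their absence is essential in~\cite{CSSS}. In Section~\ref{sec:major} we use switching and a count of odd triangles instead. Third, two shortest paths with the same ends need not have the same parity. This is the subject of Section~\ref{sec:paths}.

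\section{Signings and holes}\label{sec:signings}
Graphs are finite and simple. The \emph{length} of a path or cycle is its number of edges. A \emph{hole} is a chordless cycle of length at least four. For a vertex set $X$, we write $G[X]$ for the subgraph induced on $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. An edge is \emph{complete} to $X$ if both of its ends are adjacent to all vertices of $X$. A vertex \emph{sees} an edge if it is adjacent to at least one of its ends.

A \emph{signing} of $G$ is a map $\sigma\colon E(G)\to\Z_2$, and $(G,\sigma)$ is then a \emph{signed graph}. The \emph{parity} of a path or cycle $K$ is $\sigma(K)=\sum_{e\in E(K)}\sigma(e)$. We call $K$ \emph{odd} if $\sigma(K)=1$ and \emph{even} otherwise. We identify paths and cycles with their edge sets in $\Z_2^{E(G)}$, so that they can be added and $\sigma$ is a linear form. To \emph{switch} at a vertex $v$ means to add $1$ to the sign of every edge incident with $v$. This preserves the parity of all cycles, and it changes the parity of a path with distinct ends exactly when $v$ is one of them. Repeatedly splitting a cycle along chords gives the following.

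\begin{observation}\label{obs:split}
Every cycle $K$ of $G$ is a sum of fewer than $|V(K)|$ chordless cycles of $G[V(K)]$. In particular, if $K$ is odd, then $G[V(K)]$ contains an odd triangle or an odd hole.
\end{observation}

Let $C$ be a hole and let $W\subseteq V(C)$ have at least two elements. A \emph{$W$-sector} is a subpath of $C$ with two distinct ends in $W$ and no internal vertex in $W$. The $W$-sectors partition $E(C)$. If $W$ is the set of neighbours on $C$ of a vertex $z\notin V(C)$, we speak of \emph{$z$-sectors}, and a $z$-sector of length at least two is a \emph{$z$-gap}. If $z$ is adjacent to both ends of a path $P$ avoiding $z$, then $P^z$ denotes the cycle obtained by joining $z$ to these ends. We have
\begin{equation}\label{eq:sectors}
C=\sum_{P\text{ a $z$-sector}}P^z.
\end{equation}

A \emph{theta}, a \emph{pyramid}, and a \emph{prism} each consist of three paths, any two of which induce a hole. In a theta the paths join two non-adjacent vertices, in a pyramid they join one vertex to the three vertices of a triangle, and in a prism they join the vertices of a triangle to those of a disjoint triangle. The paths are otherwise disjoint. In each case, the sum of the three holes equals the sum of the zero, one, or two triangles. A \emph{wheel} consists of a hole and a vertex with at least three neighbours on it. An \emph{odd wheel} is a wheel with an odd number of triangles. The next two theorems will be needed only in Section~\ref{sec:signability}.

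\begin{theorem}[Truemper~\cite{Truemper}; see also~\cite{CGK}]\label{thm:truemper}
Suppose that a parity is prescribed for every chordless cycle of a graph $G$. Then $G$ has a signing with these parities if and only if every induced theta, pyramid, prism, wheel, and $K_4$ of $G$ has one.
\end{theorem}

\begin{theorem}[\cite{CCKV}]\label{thm:cckv}
A graph is even-signable if and only if it has no induced pyramid and no induced odd wheel.
\end{theorem}

\begin{example}
Let $G^+$ be obtained from $G$ by adding a vertex $z$ adjacent to all vertices of $G$. No hole of $G^+$ contains $z$. So if $G$ has no hole of odd length, then the constant signing $1$ shows that $G^+$ is even-signable. If $G$ has a hole of odd length, then by~\eqref{eq:sectors} this hole is a sum of an odd number of triangles, and $G^+$ is not even-signable. Thus recognizing even-signable graphs is at least as hard as the problem solved in~\cite{CSSS}.
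\end{example}

The only external result used in the proof of Theorem~\ref{thm:main} is the three-in-a-tree algorithm.

\begin{theorem}[Chudnovsky and Seymour~\cite{CS}]\label{thm:tree}
Given a graph and at most three of its vertices, one can decide in time $O(n^4)$ whether some induced subgraph is a tree containing these vertices.
\end{theorem}

\section{Jewels and anchored triangles}\label{sec:configurations}
We use two configurations which force an odd hole. The first one is a signed version of the jewels of~\cite{CCLSV}.

\begin{definition}
A \emph{jewel} in $(G,\sigma)$ is a triple $(Q,z,R)$ such that
\begin{itemize}
\item $Q$ is an induced path of length two or three, with ends $a$ and $b$,
\item $z\notin V(Q)$ is adjacent to $a$ and $b$, and $Q^z$ is odd, and
\item $R$ is an induced path from $a$ to $b$, and no internal vertex of $R$ is equal or adjacent to $z$ or to an internal vertex of $Q$.
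\end{itemize}
\end{definition}

In a jewel, $R+Q$ and $R^z$ are holes with odd sum, so one of them is odd. Jewels can be detected in time $O(n^7)$ by trying all $Q$ and $z$ and testing whether $a$ and $b$ are connected through the permitted vertices.

\begin{definition}
An \emph{anchored triangle} in $(G,\sigma)$ is a pair $(A,S)$ of disjoint vertex sets such that
\begin{itemize}
\item $A$ induces an odd triangle, and this is the only odd triangle of $G[A\cup S]$,
\item $G[S]$ is connected, and every vertex of $A$ has a neighbour in $S$, and
\item at most four vertices of $S$ have a neighbour in $A$.
\end{itemize}
\end{definition}

For instance, a pyramid whose triangle is odd gives an anchored triangle, and so does a prism with exactly one odd triangle. Theorem~\ref{thm:tree} was applied to pyramids in~\cite{CS}. To include prisms, we guess the even triangle and replace it by a claw.

\begin{lemma}\label{lem:anchored}
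A signed graph with an anchored triangle has an odd hole. One can decide in time $O(n^{14})$ whether a signed graph has an anchored triangle.
\end{lemma}
\begin{proof}
Let $(A,S)$ be an anchored triangle with $A=\{a_1,a_2,a_3\}$, and let $t_i\in S$ be a neighbour of $a_i$. Fix a spanning tree of $G[S]$. For $i<j$, let $K_{ij}$ be the cycle formed by the path of this tree from $t_i$ to $t_j$ and the edges $t_ja_j$, $a_ja_i$, $a_it_i$. Then $K_{12}+K_{13}+K_{23}$ is the triangle on $A$, so some $K_{ij}$ is odd. It misses a vertex of $A$, so its vertex set contains no odd triangle. By Observation~\ref{obs:split}, it contains an odd hole.

For the algorithm, enumerate all odd triangles $A=\{a_1,a_2,a_3\}$, all sets $Z$ of at most four vertices outside $A$ such that $A$ is the only odd triangle of $G[A\cup Z]$, and all $t_1,t_2,t_3\in Z$, not necessarily distinct, with $t_i$ adjacent to $a_i$. Let $G_0$ be obtained from $G$ by deleting $A$ and $N(A)\setminus Z$. For every even triangle $B$ of $G_0$, obtain $G_B$ from $G_0$ by deleting the vertices outside $B$ with at least two neighbours in $B$, deleting the three edges of $B$, and adding a new vertex $b$ adjacent exactly to the three vertices of $B$. Accept if, for some choice, $G_0$ or one of the graphs $G_B$ has an induced tree containing $t_1,t_2,t_3$. This takes $O(n^{10})$ applications of Theorem~\ref{thm:tree}.

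Suppose that we find such a tree, and let $S$ be the set of its vertices other than $b$. Then $G[S]$ is connected, as the neighbours of $b$ are pairwise adjacent in $G$. If the tree lies in $G_0$, then $G[S]$ has no triangle. If it lies in $G_B$, then every triangle of $G[S]$ uses an edge of $B$. Its third vertex has two neighbours in $B$ and was not deleted, so the triangle is $B$, which is even. Finally, every triangle of $G[A\cup S]$ which meets $A$ lies in $A\cup Z$. Hence $(A,S)$ is an anchored triangle.

Conversely, let $(A,S)$ be an anchored triangle, let $Z=S\cap N(A)$, and choose $t_i\in Z$ adjacent to $a_i$. Then $S\subseteq V(G_0)$. Let $P$ be an induced path of $G[S]$ from $t_1$ to $t_2$. If $t_3\in V(P)$, then $P$ is the required tree. Otherwise, let $R$ be a shortest path in $G[S]$ from $t_3$ to a vertex $r$ with a neighbour on $P$. Then $R$ is disjoint from $P$, and $r$ is its only vertex with a neighbour on $P$. Let $p$ and $p'$ be the first and the last neighbour of $r$ on $P$. If $p$ and $p'$ are equal or non-adjacent, then deleting from $V(P)\cup V(R)$ the vertices of $P$ strictly between $p$ and $p'$ leaves an induced tree of $G_0$ containing $t_1,t_2,t_3$. If they are adjacent, then $B=\{r,p,p'\}$ is a triangle of $G[S]$, hence even, and $V(P)\cup V(R)\cup\{b\}$ induces a tree in $G_B$. In both cases the algorithm accepts.
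\end{proof}

\begin{definition}
A signed graph is \emph{reduced} if it has no jewel, no anchored triangle, and no odd hole of length at most $14$.
\end{definition}

We can test in time $O(n^{14})$ whether a signed graph is reduced, and if it is not, then it has an odd hole. Note that being reduced is invariant under switching.

\section{Major vertices}\label{sec:major}
In this section and the next one, $(G,\sigma)$ is a reduced signed graph with an odd hole, and $g\geq15$ is the minimum length of an odd hole. Thus \emph{every hole of length less than $g$ is even}.

Let $C$ be a shortest odd hole. A vertex is \emph{$C$-major} if its neighbours on $C$ are not contained in any three-vertex subpath of $C$. In particular, no vertex of $C$ is $C$-major. We just say \emph{major} when $C$ is clear. For $z\notin V(C)$, let $O_z$ be the set of edges of $C$ which form an odd triangle with $z$.

\begin{lemma}\label{lem:major}
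Let $C$ be a shortest odd hole and let $z\notin V(C)$.
\begin{enumerate}
\item If $z$ is not major and is adjacent to both ends of a subpath $acb$ of $C$, then the paths $azb$ and $acb$ have the same parity, and replacing $c$ by $z$ gives a shortest odd hole.
\item If $z$ is major, then $P^z$ is even for every $z$-gap $P$, the number $|O_z|$ is odd, and $z$ has at least five neighbours on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All neighbours of $z$ on $C$ lie in $\{a,c,b\}$. If the parities were different, then $acb$, $z$, and $C-c$ would form a jewel.

(2) Let $P$ be a $z$-gap. The other subpath of $C$ with the same ends contains all neighbours of $z$ on $C$, so it has length at least three. Hence $P^z$ is a hole shorter than $C$, and it is even. Now~\eqref{eq:sectors} shows that $|O_z|$ is odd.

Suppose that $z$ has at most four neighbours on $C$. Then $|O_z|\in\{1,3\}$. If $|O_z|=3$, these neighbours form a subpath $Q$ of length three, and $Q^z$ is a sum of three odd triangles. Together with the rest of $C$ we get a jewel. If $O_z=\{cc'\}$, put $A=\{z,c,c'\}$ and $S=V(C)\setminus\{c,c'\}$. The vertices of $S$ with a neighbour in $A$ are the two ends of the path $G[S]$ and the one or two neighbours of $z$ in $S$. So $(A,S)$ is an anchored triangle. Both cases are impossible.
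\end{proof}

For the rest of this section we fix a shortest odd hole $C$.

\begin{definition}
Let $y$ and $z$ be distinct major vertices. Let $P$ be a subpath of $C$, possibly a single vertex, such that one end of $P$ is the only neighbour of $y$ on $P$ and the other end is the only neighbour of $z$ on $P$. The path $yPz$ is called a \emph{link} between $y$ and $z$, and $P$ is its \emph{base}.
\end{definition}

By Lemma~\ref{lem:major}, a base misses at least four vertices of $C$, so it is an induced path. Every subpath of $C$ containing a neighbour of $y$ and a neighbour of $z$ contains a base, namely any minimal subpath with this property.

\begin{lemma}\label{lem:pair}
Let $y$ and $z$ be distinct non-adjacent major vertices. Then all links between $y$ and $z$ have the same parity, and some edge of $C$ is complete to $\{y,z\}$.
\end{lemma}
\begin{proof}
Consider two links with bases $P$ and $P'$. We say that the bases \emph{touch} if they intersect or are joined by an edge. If they do not touch, then the two links form a hole. At least three neighbours of $y$ on $C$ lie outside $P\cup P'$, so this hole is shorter than $C$. It is therefore even, and the two links have the same parity.

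If the bases touch, then $V(P)\cup V(P')$ induces a subpath of $C$. Delete from $C$ this subpath and the two vertices next to it. We have deleted at most four neighbours of $y$ and at most four neighbours of $z$. The remaining path thus contains neighbours of both, and so it contains a base which touches neither $P$ nor $P'$. By the previous paragraph, all three links have the same parity.

After switching at $z$ if necessary, all links between $y$ and $z$ are even. Let $W$ be the set of vertices of $C$ adjacent to $y$ or $z$. For $w\in W$, put $s(w)=\sigma(yw)$ if $w$ is adjacent to $y$, and $s(w)=\sigma(zw)$ if $w$ is adjacent to $z$. If both apply, then $ywz$ is a link and the two values agree. Give a $W$-sector $P$ with ends $a,b$ the weight $s(a)+\sigma(P)+s(b)$. The weights add up to $\sigma(C)=1$.

If $y$ is adjacent to $a$ and $b$, then $P$ has weight $\sigma(P^y)$. By Lemma~\ref{lem:major}, this is $1$ exactly when $P$ is an edge in $O_y$. The same holds for $z$. In the remaining case $P$ is the base of a link and has weight $0$. Hence $|O_y\cup O_z|$ is odd. As $|O_y|$ and $|O_z|$ are odd, so is $|O_y\cap O_z|$. Any edge in this intersection is complete to $\{y,z\}$.
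\end{proof}

We write $\pi(y,z)$ for the common parity of the links in Lemma~\ref{lem:pair}.

\begin{lemma}\label{lem:triple}
If $x,y,z$ are distinct and pairwise non-adjacent major vertices, then $\pi(x,y)+\pi(y,z)+\pi(z,x)=0$.
\end{lemma}
\begin{proof}
If a vertex $c$ of $C$ is adjacent to all three, then the links $xcy$, $ycz$, and $zcx$ have sum zero. Otherwise, use Lemma~\ref{lem:pair} to choose edges of $C$ complete to $\{x,y\}$, to $\{y,z\}$, and to $\{z,x\}$. They are pairwise disjoint. Orient $C$ cyclically, and let $a$, $b$, $c$ be the tails of these three edges. The tails are pairwise non-adjacent, so $xaybzcx$ is a hole of length six. It is even, and it is the sum of three links, one for each pair.
\end{proof}

We can now prove the signed counterpart of the heavy edge theorem of~\cite{CSSS}. The induction at the end of the proof is adapted from there, and Claim~\ref{cl:untwisted} takes the place of a result on stable sets of major vertices~\cite[7.6]{CCLSV}.

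\begin{prop}\label{prop:heavy}
Let $x$ be a major vertex, and let $Y$ be the set of major vertices distinct from and non-adjacent to $x$. Then some edge of $O_x$ is seen by every vertex of $Y$.
\end{prop}
\begin{proof}
By switching at suitable vertices of $Y$, we may assume that $\pi(x,y)=0$ for all $y\in Y$. By Lemma~\ref{lem:triple}, we then have $\pi(y,y')=0$ for all distinct non-adjacent $y,y'\in Y$. Call a pair $y,y'\in Y$ \emph{twisted} if $yy'$ is an edge and $\sigma(yy')=1$.

\begin{claim}\label{cl:count}
Let $P$ be a subpath of $C$ with ends $a,b$ which contains an edge of $O_x$. Let $y,y'\in Y$, possibly equal, be adjacent to $a$ and to $b$ respectively, and suppose that neither has a neighbour in the interior of $P$. Then
\[
\sigma(ya)+\sigma(P)+\sigma(by')\equiv|E(P)\cap O_x|\pmod 2.
\]
\end{claim}

Indeed, let $a'$ and $b'$ be the first and the last neighbour of $x$ on $P$, starting from $a$. They are distinct, and they cut $P$ into consecutive subpaths $P_1,P_2,P_3$, where $P_1$ and $P_3$ may be single vertices. The paths $yP_1x$ and $xP_3y'$ are links, hence even. The cycle $P_2^x$ is the sum of the cycles $Q^x$ over the $x$-sectors $Q$ contained in $P$. By Lemma~\ref{lem:major}, its parity is that of $|E(P)\cap O_x|$. Adding these three parities proves the claim.

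\begin{claim}\label{cl:untwisted}
If $Z\subseteq Y$ is non-empty and contains no twisted pair, then some edge of $O_x$ is complete to $Z$.
\end{claim}

For $y\in Z$, let $F_y$ be the set of edges of $O_x$ complete to $\{y\}$. Fix a non-empty $Z'\subseteq Z$ and put $W=N(Z')\cap V(C)$. Let $P$ be a $W$-sector, with ends $a,b$, containing an odd number of edges of $O_x$.

Suppose first that no vertex of $Z'$ is adjacent to both $a$ and $b$. Choose $y,y'\in Z'$ adjacent to $a$ and to $b$ respectively. Then $yPy'$ is a link, and it is odd by Claim~\ref{cl:count}. So $y$ and $y'$ are adjacent. The link and the edge $yy'$ form a hole of length at most $g-2$, which is even. Thus $y,y'$ is a twisted pair, a contradiction.

Hence some $y\in Z'$ is adjacent to $a$ and $b$. By Claim~\ref{cl:count}, the cycle $P^y$ is odd. So $P$ is not a $y$-gap, which means that $P$ is a single edge, and this edge lies in $F_y$. Conversely, every edge of $\bigcup_{y\in Z'}F_y$ is a $W$-sector containing exactly one edge of $O_x$. It follows that $|\bigcup_{y\in Z'}F_y|\equiv|O_x|\equiv1\pmod2$. By inclusion and exclusion,
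\[
\Bigl|\bigcap_{y\in Z}F_y\Bigr|\equiv\sum_{\emptyset\neq Z'\subseteq Z}\Bigl|\bigcup_{y\in Z'}F_y\Bigr|\equiv2^{|Z|}-1\equiv1\pmod2,
\]
which proves the claim.

\medskip

Suppose now that the proposition fails, and choose $Z\subseteq Y$ minimal such that no edge of $O_x$ is seen by all vertices of $Z$. As $O_x\neq\emptyset$, the set $Z$ is non-empty. By Claim~\ref{cl:untwisted}, it contains a twisted pair $y_1,y_2$. For $i\in\{1,2\}$, let $e_i\in O_x$ be seen by all vertices of $Z\setminus\{y_i\}$. Then $y_i$ does not see $e_i$. Write $e_1=u_1v_1$ and $e_2=u_2v_2$, where $v_1$ is adjacent to $y_2$ and $v_2$ is adjacent to $y_1$. Note that $v_1\notin e_2$ and $v_2\notin e_1$.

The cycle $xv_1y_2y_1v_2x$ consists of two even links and the odd edge $y_1y_2$, so it is odd. It has length five and therefore has a chord, which can only be $v_1v_2$. This chord splits it into the triangle $xv_1v_2$ and the hole $v_1y_2y_1v_2v_1$. The hole is even, so $v_1v_2\in O_x$. Thus $u_1v_1v_2u_2$ is a subpath of $C$ all three of whose edges lie in $O_x$.

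Some $y\in Z$ does not see $v_1v_2$. Then $y\notin\{y_1,y_2\}$, so $y$ sees $e_1$ and $e_2$, and hence it is adjacent to $u_1$ and $u_2$. By Claim~\ref{cl:count}, $yu_1v_1v_2u_2y$ is an odd hole of length five, a contradiction.
\end{proof}

\section{Shortest paths}\label{sec:paths}
Our next aim is to show that, in the absence of major vertices, a short subpath of a shortest odd hole may be replaced by any shortest path with the same ends. For the constant signing $1$, results of this kind appear in~\cite[4.1]{CCLSV} and~\cite{CSSlong}, and we borrow from them the idea of rerouting the hole within an induction. We write $d_C$ for the distance in $C$.

\begin{observation}\label{obs:arc}
Let $L$ be a subpath of length $\ell$ of a shortest odd hole $C$, with ends $u$ and $v$, and let $w\in V(C)$. If $d_C(u,w)\leq\ell$, $d_C(v,w)\leq\ell$, and $d_C(u,w)+d_C(v,w)<g-\ell$, then $w\in V(L)$.
\end{observation}
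\begin{proof}
If $w\notin V(L)$, then the shortest paths in $C$ from $w$ to $u$ and to $v$ are too short to contain $L$. So together they form the other subpath of $C$ between $u$ and $v$, which has length $g-\ell$.
\end{proof}

\begin{prop}\label{prop:shortcut}
Let $C$ be a shortest odd hole, and let $P$ be a path of $G$ of length $k\leq g/2-3$ which has ends $u,v\in V(C)$ and contains no $C$-major vertex. Then $d_C(u,v)\leq k$. If equality holds, then $P$ has the same parity as the shortest path in $C$ between $u$ and $v$.
\end{prop}
\begin{proof}
Among all counterexamples $(C,P)$, choose one with $k$ minimum and, subject to this, with $\ell=d_C(u,v)$ maximum. Write $P=p_0\dots p_k$, and enumerate the vertices of $C$ cyclically as $w_j$, with indices modulo $g$, so that $p_0=u=w_0$ and $p_k=v=w_\ell$. Put $L=w_0\dots w_\ell$. Thus $k\leq\ell\leq g/2$, and
\begin{equation}\label{eq:counter}
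\text{either }\ell>k,\quad\text{or }\ell=k\text{ and }\sigma(P)\neq\sigma(L).
\end{equation}

The path $P$ is induced, since otherwise a shorter path on a subset of its vertices would be a counterexample. No internal vertex $p_i$ lies on $C$. Otherwise, the minimality of $k$ gives $d_C(u,p_i)\leq i$ and $d_C(p_i,v)\leq k-i$. Then $\ell=k$ and $p_i=w_i$, and the two parts of $P$ have the same parities as the two parts of $L$, contrary to~\eqref{eq:counter}. Moreover, $k\geq2$ because $C$ is induced, and then $k\geq3$ by Lemma~\ref{lem:major}(1). Every internal vertex of $P$ has at most three neighbours on $C$. We will also use that, by Lemma~\ref{lem:major}(2), a vertex with at most four neighbours on a shortest odd hole is not major for that hole.

\begin{claim}\label{cl:ends}
Each of $p_1$ and $p_{k-1}$ has either exactly one neighbour on $C$, or exactly two, which are adjacent.
\end{claim}

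Suppose that this fails for $p_1$. Then $p_1$ is adjacent to both ends of a subpath $acb$ of $C$, and $u\in\{a,c,b\}$. As $\ell\geq3$, this subpath does not contain $v$. By Lemma~\ref{lem:major}(1), replacing $c$ by $p_1$ gives a shortest odd hole $C'$. The internal vertices of $p_1\dots p_k$ have at most four neighbours on $C'$, so the minimality of $k$ applies to this path and $C'$. We get $d_C(c,v)=d_{C'}(p_1,v)\leq k-1$. Since $d_C(u,c)\leq1$, it follows that $\ell=k$ and $c=w_1$, and that $p_1\dots p_k$ has the same parity as $p_1w_2\dots w_\ell$. As $w_0p_1w_2$ and $w_0w_1w_2$ have the same parity, this contradicts~\eqref{eq:counter}. The case of $p_{k-1}$ is symmetric.

\begin{claim}\label{cl:middle}
If $2\leq i\leq k-2$ and $p_i$ has a neighbour $w$ on $C$, then $\ell=k$ and $w=w_i$.
\end{claim}

The paths $p_0\dots p_iw$ and $wp_i\dots p_k$ are shorter than $P$, so $d_C(u,w)\leq i+1$ and $d_C(w,v)\leq k-i+1$. Both bounds are less than $\ell$, and their sum is $k+2<g-\ell$. By Observation~\ref{obs:arc}, we have $w=w_j$ for some $j$ with
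\begin{equation}\label{eq:window}
0\leq j\leq i+1\quad\text{and}\quad0\leq\ell-j\leq k-i+1.
\end{equation}
In particular, $\ell\leq k+2\leq g/2-1$. If $p_1$ were adjacent to $w_{-1}$, then $w_{-1}p_1\dots p_k$ would be a counterexample of length $k$ whose ends are at distance $\ell+1$ in $C$, contrary to the choice of $\ell$. By Claim~\ref{cl:ends}, the neighbours of $p_1$ on $C$ therefore lie in $\{w_0,w_1\}$.

Suppose that $j=i+1$, and let $C'$ be the cycle $p_0\dots p_iw_{i+1}\dots w_{g-1}p_0$, which has length $g$. For $1\leq h\leq i$, all neighbours of $p_h$ on $C$ lie in $\{w_0,\dots,w_{h+1}\}$. We have just seen this for $h=1$, and for $h\geq2$ it is~\eqref{eq:window} applied to $p_h$. Since $P$ is induced, $C'$ is a hole. By the minimality of $k$, the paths $p_0\dots p_iw_{i+1}$ and $w_0\dots w_{i+1}$ have the same parity, so $C'$ is a shortest odd hole. Each internal vertex of $p_i\dots p_k$ has at most three neighbours on $C$ and at most one among $p_1,\dots,p_i$, so it is not $C'$-major. The minimality of $k$ now gives $\ell-i=d_{C'}(p_i,v)\leq k-i$. Hence $\ell=k$, and $p_i\dots p_k$ has the same parity as $p_iw_{i+1}\dots w_\ell$. Adding the two equalities of parities yields $\sigma(P)=\sigma(L)$, contrary to~\eqref{eq:counter}.

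So $j\leq i$, and by symmetry $\ell-j\leq k-i$. As $\ell\geq k$, this proves the claim.

\medskip

By Claim~\ref{cl:ends}, the sets of neighbours of $p_1$ and of $p_{k-1}$ on $C$ are $\{w_{r'},w_r\}$ and $\{w_s,w_{s'}\}$ respectively, where
\[
r'\leq0\leq r,\qquad r-r'\leq1,\qquad s\leq\ell\leq s',\qquad s'-s\leq1.
\]
These two sets are disjoint. By Claim~\ref{cl:middle}, every other edge between $C$ and the interior of $P$ has the form $p_iw_i$ with $r<i<s$. Thus no two internal vertices of $P$ have a common neighbour on $C$. Let $T_1$ be the triangle $p_1w_{r'}w_r$ if $r'\neq r$, and the empty edge set otherwise. Define $T_2$ in the same way from $p_{k-1}$, $w_s$, and $w_{s'}$. Then $G[V(C)\cup V(P)]$ has no triangles apart from $T_1$ and $T_2$. Consider the cycles
\[
K=p_1\dots p_{k-1}w_sw_{s-1}\dots w_rp_1\quad\text{and}\quad K'=p_1\dots p_{k-1}w_{s'}w_{s'+1}\dots w_{g+r'}p_1,
\]
which satisfy $C=K+K'+T_1+T_2$. The cycle $K$ has length at most $k+\ell<g$, and its vertex set contains no triangle. So $K$ is even by Observation~\ref{obs:split}. The cycle $K'$ is a hole of length $g+k-(s'-r')$, where $s'-r'\geq\ell\geq k$.

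If $s'-r'>k$, then $K'$ is even, and so $\sigma(T_1)+\sigma(T_2)=\sigma(C)=1$. Otherwise $r'=0$ and $s'=\ell=k$. Then $P+L=K+T_1+T_2$, and~\eqref{eq:counter} again gives $\sigma(T_1)+\sigma(T_2)=1$. By symmetry, we may assume that $T_1$ is an odd triangle and $\sigma(T_2)=0$.

Put $A=V(T_1)$ and $S=(V(C)\cup V(P))\setminus A$. The graph $G[S]$ is connected, as it contains the spanning union of the paths $C-\{w_{r'},w_r\}$ and $p_2\dots p_k$, which meet in $v$. The vertices $p_2$, $w_{r'-1}$, and $w_{r+1}$ of $S$ are adjacent to $p_1$, $w_{r'}$, and $w_r$ respectively, and no other vertex of $S$ has a neighbour in $A$. So $(A,S)$ is an anchored triangle, a contradiction.
\end{proof}

\begin{corollary}\label{cor:reroute}
Let $C$ be a shortest odd hole, and let $G'$ be an induced subgraph of $G$ which contains $C$ and no $C$-major vertex. Let $L$ be a subpath of $C$ of length $k$, where $1\leq k\leq g/2-3$, and let $P$ be a shortest path in $G'$ between the ends of $L$. Then $P$ has length $k$, replacing $L$ by $P$ gives a shortest odd hole $C'$, and $G'$ contains no $C'$-major vertex.
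\end{corollary}
\begin{proof}
By Proposition~\ref{prop:shortcut}, $P$ has length $k$ and the same parity as $L$. Write $P=p_0\dots p_k$. Since $k+3<g-k$, Proposition~\ref{prop:shortcut} and Observation~\ref{obs:arc} imply the following.
\begin{itemize}
\item[$(*)$] No vertex $w\in V(C)\setminus V(L)$ is joined to $p_0$ and to $p_k$ by walks in $G'$ which have length at most $k$ each and total length at most $k+3$.
\end{itemize}
If an internal vertex $p_i$ were equal or adjacent to such a vertex $w$, we would get walks of lengths at most $i+1$ and $k-i+1$, contrary to $(*)$. So $C'$ is a hole. It has the same length and parity as $C$.

Suppose that $z\in V(G')$ is $C'$-major. Then $z$ has at least five neighbours on $C'$. At most three of them lie on the shortest path $P$, so $z$ has a neighbour $w\in V(C)\setminus V(L)$. At most three of them lie on $C$, so $z$ has neighbours $p_i$ and $p_j$ with $1\leq i<j\leq k-1$. The walks $wzp_i\dots p_0$ and $wzp_j\dots p_k$ have lengths $i+2\leq k$ and $k-j+2\leq k$, with sum at most $k+3$. This contradicts $(*)$.
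\end{proof}

\section{Detecting an odd hole}\label{sec:algorithm}
It remains to remove the major vertices without knowing the hole. With Proposition~\ref{prop:heavy} and Corollary~\ref{cor:reroute} at hand, we can do this by the longest gap method of~\cite{CSSS}.

\begin{lemma}\label{lem:cleaning}
Given a reduced signed graph $(G,\sigma)$, one can compute in time $O(n^{11})$ a list of $O(n^9)$ vertex sets such that, for every shortest odd hole $C$, some set on the list is disjoint from $V(C)$ and contains all $C$-major vertices.
\end{lemma}
\begin{proof}
For every induced path $c_1c_2c_3c_4$, put the set
\[
X_0=N(\{c_2,c_3\})\setminus\{c_1,c_4\}
\]
on the list. In addition, for every such path and all vertices $x,d_0,d_1,d_2,d_3$, do the following. Let $X_1$ be the set of common neighbours of $d_0$ and $d_3$. Let $M$ be the set of neighbours of $x$ other than $d_0$ and $d_3$, and put $G''=G-(X_0\cup X_1\cup M)$. Discard the choice unless $d_0,\dots,d_3$ lie in one component of $G''$. Let $F$ be the set of vertices other than $d_0$ and $d_3$ which lie on a shortest path of $G''$ between $d_{i-1}$ and $d_i$ for some $i\in\{1,2,3\}$. Let $X_2$ be the set of vertices of $M$ with a neighbour in $F$, and put $X_0\cup X_1\cup X_2$ on the list. Each set is computed in time $O(n^2)$ by breadth-first search.

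Let $C$ be a shortest odd hole, of length $g\geq15$. If $c_1c_2c_3c_4$ is a subpath of $C$, then $X_0$ is disjoint from $V(C)$ and contains all major vertices which see $c_2c_3$. If no major vertex has a gap of length at least three, then every major vertex sees every edge of $C$, and we are done.

Otherwise, choose a major vertex $x$ and an $x$-gap $D$ such that $D$ is as long as possible. Its length is at least three, and it is at most $g-4$ by Lemma~\ref{lem:major}. Let $d_0$ and $d_3$ be its ends. Since $(g-2)/3\leq g/2-3$, there are internal vertices $d_1,d_2$ which cut $D$ into consecutive subpaths $D_1,D_2,D_3$ of length at most $g/2-3$, where $D_i$ has ends $d_{i-1}$ and $d_i$. By Proposition~\ref{prop:heavy}, there is a subpath $c_1c_2c_3c_4$ of $C$ such that $X_0$ contains every major vertex distinct from and non-adjacent to $x$. We show that $X_0\cup X_1\cup X_2$ is as required for these choices.

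As $d_C(d_0,d_3)\geq3$, the set $X_1$ is disjoint from $V(C)$, and it contains $x$. So $G''$ contains $D$ and no major vertex. Let $G'$ be obtained from $G$ by deleting all major vertices. By Corollary~\ref{cor:reroute}, $D_i$ is a shortest path of $G'$. Since $D_i\subseteq G''\subseteq G'$, the path $D_i$ is a shortest path of $G''$, and every shortest path of $G''$ between $d_{i-1}$ and $d_i$ is also a shortest path of $G'$. Consequently, $F$ contains the interior of $D$. Moreover, by Corollary~\ref{cor:reroute}, no internal vertex of such a path has a neighbour in $V(C)\setminus V(D)$, and neither does $d_1$ or $d_2$. As $M$ is disjoint from $V(D)$, it follows that $X_2$ is disjoint from $V(C)$.

Finally, let $y$ be a major vertex outside $X_0\cup X_1$. Then $y\in M$. If $y$ had no neighbour in the interior of $D$, then some $y$-gap would contain $D$. By the choice of $D$ it would equal $D$, and $y$ would belong to $X_1$. So $y$ has a neighbour in $F$, that is, $y\in X_2$.
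\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First test whether $(G,\sigma)$ is reduced, and if it is not, report that it has an odd hole. Otherwise compute the list of Lemma~\ref{lem:cleaning}. For each set $X$ on the list, fix a shortest path $P(u,v)$ in $G-X$ for every pair $u,v$ of vertices in the same component. For all quadruples $u_1,u_2,u_3,u_4$, test whether $P(u_1,u_2)$, $P(u_2,u_3)$, $P(u_3,u_4)$, and $P(u_4,u_1)$ exist and form an odd hole. Report that there is an odd hole if and only if one of these tests succeeds. Each test takes time $O(n^2)$, so the total time is $O(n^{9+4+2})$.

A positive answer is clearly correct. Conversely, suppose that $(G,\sigma)$ is reduced and has a shortest odd hole $C$, of length $g\geq15$. Let $X$ be a set on the list which avoids $C$ and contains all $C$-major vertices. Since $(g+3)/4\leq g/2-3$, there are vertices $u_1,u_2,u_3,u_4$ which cut $C$ into four subpaths of length at most $g/2-3$. Replace these subpaths, one at a time, by the corresponding paths $P(u_i,u_{i+1})$, with indices modulo $4$. By Corollary~\ref{cor:reroute}, after each step we have a shortest odd hole for which $G-X$ contains no major vertex. Hence the test succeeds for this quadruple.
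\end{proof}

An odd hole can also be found, in time $O(n^{16})$. To do so, go through the vertices once and delete each vertex whose deletion leaves a signed graph with an odd hole. The graph that remains is an odd hole.

\section{Signability and hole spaces}\label{sec:signability}
We start with even-signability. The reduction to testing a single signing is standard; see~\cite{CGK}.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take the fundamental cycles of a spanning forest of $G$, split them into chordless cycles as in Observation~\ref{obs:split}, and use Gaussian elimination to extract a basis $\mathcal B$ of the cycle space which consists of chordless cycles. As $\mathcal B$ is linearly independent, we can compute a signing $\sigma$ in which the triangles of $\mathcal B$ are odd and the holes of $\mathcal B$ are even. All this takes time $O(n^7)$.

Any signing with odd triangles and even holes agrees with $\sigma$ on $\mathcal B$, and hence on every cycle. So $G$ is even-signable if and only if all triangles of $(G,\sigma)$ are odd and $(G,\sigma)$ has no odd hole. We check the first condition directly and the second by Theorem~\ref{thm:main}. If $G$ is not even-signable, then $n$ further runs of this algorithm find a minimal induced subgraph which is not even-signable. By Theorem~\ref{thm:cckv}, it is a pyramid or an odd wheel.
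\end{proof}

The same proof works when every hole is required to be even and an arbitrary parity is prescribed for each triangle.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We maintain a linearly independent set $\mathcal H$ of holes, which is initially empty. In each round, compute a basis $\sigma_1,\dots,\sigma_t$ of the space of signings in which all members of $\mathcal H$ are even, and search for an odd hole in each $(G,\sigma_i)$. If one is found, then it is not in the span of $\mathcal H$, and we add it to $\mathcal H$ and start a new round. If none is found, then every linear form vanishing on $\mathcal H$ vanishes on all holes, so $\mathcal H$ spans all holes. There are at most $|E(G)|+1$ rounds.
\end{proof}

We now turn to even triangles and odd holes. A \emph{turtle} consists of a hole whose vertex set is partitioned into two paths $P_1,P_2$, and of two adjacent vertices $z_1,z_2$ outside it, such that $z_i$ has at least three neighbours on $P_i$ and none on $P_{3-i}$. A \emph{minimal separator} of $G$ is a vertex set $X$ such that $G-X$ has two components whose neighbourhood is exactly $X$. We need two known results. In the second one, CMSO is monadic second-order logic with quantification over vertex sets and edge sets and with modular counting.

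\begin{theorem}[Abrishami, Chudnovsky, Dibek, Thomass\'e, Trotignon, and Vu\v{s}kovi\'c~\cite{ACDTTV}]\label{thm:separators}
A graph with no induced theta, pyramid, prism, or turtle has at most $n^{18}$ minimal separators.
\end{theorem}

\begin{theorem}[Fomin, Todinca, and Villanger~\cite{FTV}, together with~\cite{BT}]\label{thm:ftv}
Fix an integer $t$ and a CMSO sentence $\varphi$. One can decide whether a graph has an induced subgraph of treewidth at most $t$ satisfying $\varphi$, in time polynomial in $n$ and in the number of minimal separators of the graph.
\end{theorem}

\begin{lemma}\label{lem:turtle}
An anti-triangle-signable graph has no induced theta, pyramid, prism, or turtle.
\end{lemma}
\begin{proof}
Fix a signing with even triangles and odd holes. In a theta, pyramid, or prism, a sum of three holes would equal a sum of triangles, which is impossible. Next, if a vertex $z$ outside a hole has at least three neighbours on it, then the number of $z$-gaps is odd, by~\eqref{eq:sectors}.

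Consider a turtle with hole $C$. Obtain a hole $C'$ from $C$ by replacing the subpath of $P_2$ between the first and the last neighbour of $z_2$ by the path of length two through $z_2$. The $z_1$-gap of $C$ containing $P_2$ turns into two $z_1$-gaps of $C'$ which meet in $z_2$, and all other $z_1$-sectors are unchanged. So the numbers of $z_1$-gaps in $C$ and in $C'$ cannot both be odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $(a,b)=(0,0)$, the constant signing $0$ always works. The case $(1,1)$ is due to Chudnovsky, Kawarabayashi, and Seymour~\cite{CKS}, and the case $(1,0)$ is Theorem~\ref{thm:even}.

Let $(a,b)=(0,1)$. There is a CMSO sentence $\varphi$ saying that no edge set meets every triangle in an even number of edges and every hole in an odd number of edges. All graphs listed in Theorem~\ref{thm:truemper} have treewidth at most three. So $G$ fails to be anti-triangle-signable if and only if some induced subgraph of treewidth at most three satisfies $\varphi$. Run the algorithm of Theorem~\ref{thm:ftv} for as many steps as it may need on an $n$-vertex graph with at most $n^{18}$ minimal separators. If it halts, then we have the answer. If it does not, then $G$ is not anti-triangle-signable, by Theorem~\ref{thm:separators} and Lemma~\ref{lem:turtle}.
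\end{proof}

\section{Conclusion}
We have made no effort to minimize the exponent in Theorem~\ref{thm:main}, and for the constant signing $1$ the algorithms of~\cite{CSSS,CLL} are much faster. Also, our answer to Zaslavsky's question is algorithmic: it recognizes the signed graphs without odd holes but does not say how to construct them.

For the constant signing $1$, a shortest odd hole can be found in polynomial time~\cite{CSSshort}. The odd hole supplied by a jewel or an anchored triangle may be far from shortest, so we ask:

\begin{question}
Can a shortest odd hole of a signed graph be found in polynomial time?
\end{question}

One may also replace $\Z_2$ by another group $\Gamma$. In a \emph{gain graph}, each oriented edge carries an element of $\Gamma$, and reversing the edge inverts this element. A cycle is \emph{balanced} if the product along it is the identity. Already for $\Gamma=\Z_3$, whether a prism with two unbalanced triangles forces an unbalanced hole depends on how its three paths match the vertices of the triangles. The proof of Lemma~\ref{lem:anchored} gives no control over this matching.

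\begin{question}
For which finite groups $\Gamma$ can one decide in polynomial time whether a gain graph over $\Gamma$ has an unbalanced hole?
\end{question}

By Theorem~\ref{thm:main}, applied to each coordinate, this is possible for all the groups $\Z_2^k$.

\end{document}
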